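\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On $\bP$-twists of skyscraper sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fan's theorem that no nonzero power of a $\bP$-twist is conjugate to a standard autoequivalence. The proof tests the twist on two skyscraper sheaves and uses no dynamical invariants. The same test also leads to the entropy and polynomial entropy functions of spherical twists and $\bP$-twists, without any hypothesis on stability conditions.
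\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety and $\Db(X)$ its bounded derived category of coherent sheaves. An autoequivalence of $\Db(X)$ is \emph{standard} if it has the form
$$
f^*(-\otimes L)[\ell]
$$
with $f$ an automorphism of $X$, $L$ a line bundle and $\ell\in\bZ$. These autoequivalences form a group. It is the full autoequivalence group when $\omega_X$ or $\omega_X^{-1}$ is ample \cite{BO}.

The spherical twists $T_E$ of Seidel and Thomas \cite{ST} and the $\bP$-twists $P_E$ of Huybrechts and Thomas \cite{HT} are the basic sources of further autoequivalences, and one may ask whether a derived equivalence can make them standard. For spherical twists in dimension at least two, Ouchi showed that it cannot \cite[Theorem~A.2]{LL}. His proof combines an entropy computation \cite{Ouc} with Li and Liu's construction of a nonzero object orthogonal to $E$ \cite[Proposition~1.1]{LL}. Fan settled the case of $\bP$-twists.

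\begin{thm}[{\cite[Theorem~1.1]{Fan}}]\label{thm:main}
Let $X$ be a smooth complex projective variety of dimension $2d\geq2$ and $E\in\Db(X)$ a $\bP^d$-object. For every integer $k\neq0$ and every exact equivalence $\Psi\colon\Db(X)\to\Db(Y)$ with $Y$ smooth projective, the autoequivalence $\Psi\circ P_E^k\circ\Psi^{-1}$ is not standard. In particular, $P_E^k$ is not conjugate to a standard autoequivalence of $\Db(X)$.
\end{thm}

Fan's proof shows that the upper and lower shifting numbers \cite{FF} of $P_E$ differ, while those of a standard autoequivalence agree. It rests on the categorical entropy function, on its relation to shifting numbers, on a formula for shifting numbers in terms of bounded $t$-structures, and on a case analysis of the extremal cohomology objects of the iterates $P_E^n(F)$.

The proof given here needs none of these. It has three steps:
\begin{enumerate}[label=(\roman*)]
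\item If $\Hom^*(A,B)=0$, while $\Hom^*(A,E)$ and $\Hom^*(E,B)$ are nonzero, then $\Hom^*(A,P_E^nB)\neq0$ for all $n\geq1$. This is read off from the two triangles that define $P_E$.
\item The support of $\Psi(E)$ is infinite, because $\chi(E,E)\neq0$.
\item Apply (i) to skyscraper sheaves at two points of this support. It follows that $\Psi P_E^k\Psi^{-1}$, for $k\geq1$, sends some skyscraper sheaf to a complex with infinite support. A standard autoequivalence does not do this.
\end{enumerate}

Step (i) has several predecessors. For spherical twists it is a weak form of an inequality proved by Keating for Dehn twists \cite[Proposition~7.4]{Kea} and by Barbacovi and Kikuta in a categorical setting \cite{BK}; see also \cite[Proposition~6.4]{Sav}. Barbacovi and Kikuta use it to distinguish powers of a spherical twist from shifts when a second spherical object is available \cite[Proposition~4.7]{BK}. That an extremal term survives all further twisting is the mechanism of \cite[Propositions~3.6 and 3.9]{Fan}, where it is applied to cohomology objects. Wang applies it to $\Hom$ spaces, as we do, for spherical twists on K3 surfaces \cite[proof of Theorem~3.1, Step~3]{Wan}. A pair of skyscraper sheaves is also the starting point of Li and Liu's construction. What we add is the observation that (i), applied to such a pair, contradicts standardness directly, with no orthogonal object and no asymptotic invariant.

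Although entropy plays no part in this proof, steps (i) and (ii) also suffice to compute it.

\begin{thm}\label{thm:entropy}
Let $X$ be a smooth complex projective variety of dimension $m\geq2$. Let $Q$ be either a $\bP$-twist of $\Db(X)$, with $c=m$, or a spherical twist, with $c=m-1$. Then
$$
h_t(Q)=\max\{0,-ct\},\qquad
h_t^\pol(Q)=\begin{cases}0&\text{if }t\neq0,\\ 1&\text{if }t=0.\end{cases}
$$
\end{thm}

These values are obtained in \cite[Theorem~1.2, Corollaries~3.7 and 3.10]{Fan}, following \cite{Ouc,FFO}. There the equality $h_0^\pol(Q)=1$ requires a Bridgeland stability condition for which $E$ has phases in $(-1,1]$. We do not need this hypothesis.

\medskip
\noindent\textbf{Convention.}
Varieties are connected, points are closed, and functors are exact and $\bC$-linear. We write $\Hom^i(A,B)=\Hom(A,B[i])$, and $\Hom^*(A,B)$ for the corresponding graded vector space, which is finite-dimensional. The Euler form is $\chi(A,B)=\sum_i(-1)^i\dim\Hom^i(A,B)$.

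\section{Preliminaries}

\subsection{Entropy functions}
This subsection is needed only for Theorem~\ref{thm:entropy}. For $t\in\bR$, put
$$
\epsilon_t(A,B)=\sum_{i\in\bZ}\dim\Hom^i(A,B)\,e^{-it}.
$$
Let $Q$ be an autoequivalence and $G$ a split generator of $\Db(X)$. By \cite[Theorem~2.7]{DHKK} and \cite[Lemma~2.7]{FFO}, the entropy and the polynomial entropy of $Q$ are
\begin{equation}\label{eq:entropy}
h_t(Q)=\lim_{n\to\infty}\frac{\log\epsilon_t(G,Q^nG)}{n},\qquad
h_t^\pol(Q)=\limsup_{n\to\infty}\frac{\log\epsilon_t(G,Q^nG)-nh_t(Q)}{\log n},
\end{equation}
whichever $G$ is chosen.

\subsection{Spherical twists and $\bP$-twists}
Let $E\in\Db(X)$ satisfy $E\otimes\omega_X\cong E$. Given $B\in\Db(X)$, we write
$$
W=\Hom^*(E,B)\otimes E=\bigoplus_i\Hom^i(E,B)\otimes E[-i].
$$

The object $E$ is \emph{spherical} if $\Hom^*(E,E)\cong\bC\oplus\bC[-m]$, where $m=\dim X$. The autoequivalence $T_E$ then satisfies $T_E(E)\cong E[1-m]$, and for each $B$ there is an exact triangle $W\to B\to T_EB\xrightarrow{+1}$; see \cite{ST}.

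The object $E$ is a \emph{$\bP^d$-object} if $\Hom^*(E,E)\cong\bC[h]/(h^{d+1})$ with $\deg h=2$. The autoequivalence $P_E$ sends $B$ to the cone of a morphism $N\to B$, where $N$ is the cone of a morphism $W[-2]\to W$ \cite[Section~2]{HT}. So there are exact triangles
\begin{equation}\label{eq:triangles}
W\to N\to W[-1]\xrightarrow{+1},\qquad N\to B\to P_EB\xrightarrow{+1}.
\end{equation}
We will not need to know the maps. By \cite[Lemma~2.5]{HT} we have $P_E(E)\cong E[-2d]$, and hence
\begin{equation}\label{eq:shift}
P_E^nW\cong W[-2dn].
\end{equation}

\subsection{Supports}
Let $Y$ be a smooth projective variety. The support of $F\in\Db(Y)$ is the union of the supports of its cohomology sheaves $\cH^j(F)$. For a point $y\in Y$,
\begin{equation}\label{eq:support}
y\in\Supp F\iff\Hom^*(F,\cO_y)\neq0\iff\Hom^*(\cO_y,F)\neq0.
\end{equation}
The first equivalence is Nakayama's lemma, applied to the highest cohomology sheaf with nonzero stalk at $y$. The second is Serre duality.

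\section{Proof of Main Theorems}

\subsection{Lemmas}
Let $E\in\Db(X)$ be a $\bP^d$-object with $d\geq1$.

\begin{lemma}\label{lem:survive}
Suppose that $A,B\in\Db(X)$ satisfy
$$
\Hom^*(A,B)=0,\qquad\Hom^*(A,E)\neq0,\qquad\Hom^*(E,B)\neq0.
$$
Then there is an integer $r$ such that $\Hom^r(A,P_E^nB)\neq0$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Since $W$ is a nonzero sum of shifts of $E$, we have $\Hom^*(A,W)\neq0$. Let $r+1$ be its lowest nonzero degree, so that
\begin{equation}\label{eq:vanish}
\Hom^r(A,W[-j])=0\qquad\text{for all }j\geq0.
\end{equation}
By \eqref{eq:triangles}, \eqref{eq:vanish} and $\Hom^*(A,B)=0$,
$$
0\neq\Hom^{r+1}(A,W)\hookrightarrow\Hom^{r+1}(A,N)\cong\Hom^r(A,P_EB).
$$
This is the case $n=1$. Now apply $P_E^n$ to \eqref{eq:triangles}. By \eqref{eq:shift} and \eqref{eq:vanish}, the first triangle gives $\Hom^r(A,P_E^nN)=0$. The second then gives an injection
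$$
\Hom^r(A,P_E^nB)\hookrightarrow\Hom^r(A,P_E^{n+1}B),
$$
and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:infinite}
For every equivalence $\Psi\colon\Db(X)\to\Db(Y)$ with $Y$ smooth projective, the support of $\Psi(E)$ is infinite.
\end{lemma}

\begin{proof}
Derived equivalent varieties have the same dimension \cite[Proposition~4.1]{Huy}, so $\dim Y>0$. Thus $\chi(\cO_x,\cO_y)=0$ for all points $x,y\in Y$: the $\Ext$ groups vanish if $x\neq y$, and form the exterior algebra of $T_yY$ if $x=y$. A complex with finite support is an iterated extension of shifted skyscraper sheaves, so its Euler form with itself is zero. But $\chi(\Psi E,\Psi E)=\chi(E,E)=d+1$.
\end{proof}

\subsection{Skyscraper sheaves and Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Phi=\Psi P_E^k\Psi^{-1}$ is standard. Its inverse is standard too, so we may assume $k\geq1$. Choose a point $y\in\Supp\Psi(E)$. Then $\Phi(\cO_y)\cong\cO_{y'}[\ell]$ for some point $y'$ and integer $\ell$. By Lemma~\ref{lem:infinite}, there is a point $x\in\Supp\Psi(E)$ different from $y$ and $y'$.

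By \eqref{eq:support}, the objects $A=\Psi^{-1}(\cO_x)$ and $B=\Psi^{-1}(\cO_y)$ satisfy the hypotheses of Lemma~\ref{lem:survive}. Therefore
$$
0\neq\Hom^*(A,P_E^kB)\cong\Hom^*(\cO_x,\Phi(\cO_y))\cong\Hom^*(\cO_x,\cO_{y'}[\ell])=0,
$$
a contradiction.
\end{proof}

\begin{rmk}\label{rmk:spherical}
Both lemmas hold for a spherical object $E$ when $m=\dim X\geq2$. In the proof of Lemma~\ref{lem:survive}, take $N=W$ and use $T_E^nW\cong W[-(m-1)n]$. For Lemma~\ref{lem:infinite}, recall that a complex $F$ with finite support, $\Hom(F,F)=\bC$ and $\Hom^{<0}(F,F)=0$ is a shifted skyscraper sheaf \cite[Lemma~4.5]{Huy}. Such a complex has $\Hom^1(F,F)\neq0$, whereas $\Hom^1(E,E)=0$. So the proof above also gives Ouchi's theorem \cite[Theorem~A.2]{LL}.
\end{rmk}

\subsection{Polynomial entropy and Proof of Theorem~\ref{thm:entropy}}

At $t=0$ we bound $\epsilon_0$ from below by counting cohomology objects, as in \cite[Proposition~3.12]{Fan}. The idea of bounding the gaps between them by indecomposability appears, for K3 surfaces, in \cite[Proposition~4.2]{Wan}. Both papers then use a stability condition. We use Beilinson's resolution of the diagonal instead.

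Let $m=\dim X\geq2$. Fix a finite morphism $\pi\colon X\to\bP^m$, and put $L=\pi^*\cO(1)$ and $G_0=\bigoplus_{i=0}^mL^{\otimes i}$. For $0\neq F\in\Db(X)$, let $\inf F$ and $\sup F$ be the least and the greatest $j$ with $\cH^j(F)\neq0$. Since $\Ext^i$ between coherent sheaves on $X$ vanishes unless $0\leq i\leq m$, we have
\begin{equation}\label{eq:range}
\Hom^i(A,B)\neq0\quad\Longrightarrow\quad\inf B-\sup A\leq i\leq\sup B-\inf A+m.
\end{equation}

\begin{lemma}\label{lem:amplitude}
If $F\in\Db(X)$ is indecomposable, then $\epsilon_0(G_0,F)\geq(\sup F-\inf F)/m$.
\end{lemma}

\begin{proof}
Let $p<q$ be consecutive elements of $J=\{j:\cH^j(F)\neq0\}$. The truncation triangle $\tau_{\leq p}F\to F\to\tau_{\geq q}F\xrightarrow{+1}$ does not split, so $\Hom^1(\tau_{\geq q}F,\tau_{\leq p}F)\neq0$. By \eqref{eq:range}, $q-p<m$. Hence $|J|\geq(\sup F-\inf F)/m$.

The diagonal of $\bP^m$ has a resolution with $\cO(-i)\boxtimes\Omega^i(i)$ in degree $-i$, for $0\leq i\leq m$ \cite{Bei}. It exhibits $\pi_*F$ as an iterated extension of the objects
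$$
H^*(\bP^m,(\pi_*F)(-i))\otimes\Omega^i(i)[i]\cong\Hom^*(L^{\otimes i},F)\otimes\Omega^i(i)[i],\qquad0\leq i\leq m.
$$
As $\pi$ is finite, $\cH^j(\pi_*F)=\pi_*\cH^j(F)\neq0$ for $j\in J$. So for each $j\in J$ there is an $i$ with $\Hom^{i+j}(L^{\otimes i},F)\neq0$. Different values of $j$ give different summands of $\Hom^*(G_0,F)$, and thus $\epsilon_0(G_0,F)\geq|J|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $Q$ be the twist along $E$, so that $Q(E)\cong E[-c]$. By Lemmas~\ref{lem:survive} and \ref{lem:infinite} and Remark~\ref{rmk:spherical}, there are distinct points $x,y\in\Supp E$ and an integer $r$ such that
\begin{equation}\label{eq:r}
\Hom^r(\cO_x,Q^n\cO_y)\neq0\qquad\text{for all }n\geq1.
\end{equation}
Choose a split generator $G$ having $E$, $\cO_x$, $\cO_y$ and $G_0$ as direct summands. By \eqref{eq:entropy}, it suffices to show that, for fixed $t$ and large $n$, the number $\epsilon_t(G,Q^nG)$ lies between two positive constant multiples of
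$$
e^{-cnt}\quad\text{if }t<0,\qquad n\quad\text{if }t=0,\qquad1\quad\text{if }t>0.
$$

The upper bounds come from the estimate used in \cite{Ouc,Fan}. Apply $Q^n$ to the triangles defining $Q(G)$. With $W=\Hom^*(E,G)\otimes E$, they give
$$
\epsilon_t(G,Q^{n+1}G)\leq\epsilon_t(G,Q^nG)+(1+e^t)\,\epsilon_t(G,W)\,e^{-cnt}.
$$
Summing over $n$ gives all three upper bounds.

For the lower bounds, if $t<0$ then $\epsilon_t(G,Q^nG)\geq\epsilon_t(E,E[-cn])\geq e^{-cnt}$. If $t>0$ then $\epsilon_t(G,Q^nG)\geq e^{-rt}$ by \eqref{eq:r}.

Finally let $t=0$, and put $F_n=Q^n\cO_y$. This object is indecomposable because $\cO_y$ is. By \eqref{eq:r} and \eqref{eq:range}, $\inf F_n\leq r$. Choose $u$ with $\Hom^u(E,\cO_y)\neq0$. Then
$$
\Hom^{u+cn}(E,F_n)\cong\Hom^{u+cn}(E[cn],\cO_y)=\Hom^u(E,\cO_y)\neq0,
$$
so \eqref{eq:range} gives $\sup F_n\geq cn+u+\inf E-m$. By Lemma~\ref{lem:amplitude},
$$
\epsilon_0(G,Q^nG)\geq\epsilon_0(G_0,F_n)\geq\frac{cn+u+\inf E-m-r}{m}.
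$$
Since $c\geq1$, this is the required linear lower bound.
\end{proof}

\end{document}
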